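\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Periods and $K$-theory classes of Lagrangian tori on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

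\begin{abstract}
Let $X$ be a symplectic K3 surface with an algebraic homological mirror. Sheridan and Smith showed that, near a Lagrangian torus mirror to a point, there are Maslov-zero tori whose classes avoid any given countable subset of the Grothendieck group of the Fukaya category. We give a short proof, which applies to every Maslov-zero torus and to all multiples of the class. In place of rigid analytic geometry and Mumford's theorem on zero-cycles, it differentiates a twisted complex along derivations of the Novikov field and applies Serre duality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

Throughout, $X=(X,\omega)$ is a symplectic K3 surface and $\cF(X)$ is its Fukaya category over the Novikov field $\Lambda=\C(\!(q^{\R})\!)$. We write $\cF(X)^{\tw}$ for the category of twisted complexes and $\cF(X)^{\perf}$ for its split-closure. Our standing assumption is that there is a quasi-equivalence
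\begin{equation}\label{eqn:hms}
\cF(X)^{\perf}\simeq \cD(Y),
\end{equation}
where $Y$ is an algebraic K3 surface over $\Lambda$ and $\cD(Y)$ is a DG enhancement of its bounded derived category. Examples can be found in \cite{SS:K3}.

The Grothendieck group of $\cD(Y)$ contains the Chow group of zero-cycles on $Y$, which is infinite-dimensional by a theorem of Mumford \cite{Mumford}. Sheridan and Smith \cite{SS} discovered that embedded Lagrangian tori already account for uncountably many classes. We prove their theorem in the following form.

\begin{main}\label{thm:tori}
Assume \eqref{eqn:hms}. Let $T\subset X$ be a Maslov-zero Lagrangian torus and $H\subset K(\cF(X)^{\perf})$ a countable subset. Then every open neighbourhood of $T$ contains a Maslov-zero Lagrangian torus $T'$ such that $n[T']\notin H$ for all $n\ge 1$.
\end{main}

The main theorem of \cite{SS} is the case $n=1$, under the further hypothesis that \eqref{eqn:hms} sends $T$ to the skyscraper sheaf of a point. We will not need that hypothesis.

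\subsection{Periods}\label{subsec:periods}

Let $P\subset\R$ be the image of $\omega\colon H_2(X;\Q)\to\R$. Since $H_1(X;\Z)=0$, every loop $\gamma$ in $X$ bounds a $2$-chain, whose area is a well-defined element $\lambda(\gamma)\in\R/P$. For loops in a Lagrangian $L$, this depends only on the homology class in $L$. We obtain a $\Q$-linear map
\[
\lambda_L\colon H_1(L;\Q)\longrightarrow \R/P,
\]
whose values we call the \emph{periods} of $L$.

Objects of $\cF(X)$ will be called \emph{branes}. A brane is \emph{plain} if it carries the trivial rank one local system and no bounding cochain. To a set $\cA$ of branes we attach a $\Q$-subspace $G_\cA\subset\R$, which is countable whenever $\cA$ is (Definition \ref{defn:G}). If the members of $\cA$ are plain, it is the smallest subspace containing $P$ modulo which all their periods vanish. Theorem \ref{thm:tori} is a quick consequence of the following constraint.

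\begin{main}\label{thm:periods}
Assume \eqref{eqn:hms}. Let $\cA$ be a set of branes which split-generates $\cF(X)^{\perf}$, and let $L$ be a plain brane of genus $g$. Suppose that, for some $n\ge1$, the class $n[L]$ lies in the subgroup of $K(\cF(X)^{\perf})$ generated by the members of $\cA$. Then the periods of $L$ span a $\Q$-subspace of $\R/G_\cA$ of dimension at most $g$.
\end{main}

A torus has $g=1$ and two basic periods, which can be moved independently by a Lagrangian isotopy. So a generic small deformation of it violates the bound.

\begin{rmk}
The motivating case in \cite{SS} is the existence of a torus no non-zero multiple of whose class is generated by Lagrangian spheres; it is remarked there that this appeared to lack an elementary proof. Spheres have no periods, so adding all plain Lagrangian spheres to $\cA$ does not change $G_\cA$. Theorem \ref{thm:periods} therefore gives this statement directly, without any information about the Beauville--Voisin ring of $Y$.
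\end{rmk}

\subsection{Comments on the proof}

The argument of \cite{SS}, which is the only earlier proof known to us, runs as follows. Formal deformation theory and Artin approximation match small bounding cochains on $T$ with points of $Y$, to which Mumford's theorem is applied. The conclusion is spread to nearby tori using the analytic dependence of Floer theory on flux, parameter spaces for summands of twisted complexes, and Chevalley's theorem. A dimension bound for tropicalizations finishes the proof.

None of those steps occurs below. We consider one Lagrangian at a time, and we never identify its mirror. The starting point is that any $\Q$-linear map $\ell\colon\R\to\Q$ defines a derivation of $\Lambda$, by $q^t\mapsto\ell(t)q^t$. If $\ell$ vanishes on $G_\cA$, this derivation kills the structure constants of $\cA$, in suitable bases.

Now suppose that $[L]$ is generated by $\cA$. By an observation of Thomason, $L$ is then isomorphic to a twisted complex over $\cA$, with differential $\delta$ say. The derivative of $\delta$ is a cocycle, and we show that it represents the deformation of $L$ given by the local system in the direction $\ell\circ\lambda_L\in H^1(L;\Q)$. This cocycle is strictly triangular, because $\delta$ is. A product of two such cocycles therefore has trace zero. So the classes $\ell\circ\lambda_L$ span an isotropic subspace for the Serre duality pairing on a space of dimension $2g$, and Theorem \ref{thm:periods} follows.

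\begin{rmk}
Several ingredients are borrowed. Thomason's theorem is used for the same purpose in \cite[Section 3.4]{SS}. The classes obtained by differentiating a Maurer--Cartan element are the obstruction classes of \cite[Section 2.2]{SS} (see also \cite{Seidel:flux}), taken here along derivations of the ground field. Bounding a dimension by isotropy is Mumford's idea, and the pairing we use is Mukai's symplectic form \cite{Mukai}. Studying cycles by varying their field of definition, and by absolute differentials, goes back to Bloch \cite{Bloch} and was developed by Green and Griffiths \cite{GG}.

On the symplectic side, Fukaya \cite{Fukaya} observed that automorphisms of the Novikov field act on rational Lagrangians by changing their local systems; Lemma \ref{lem:deriv} is an infinitesimal version of this. The rescaling in Lemma \ref{lem:rescale} is of the kind used in \cite{FOOO}. Kartal \cite{Kartal} has exploited fluxes which are generic relative to a field of definition of the Fukaya category, for a different problem.
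\end{rmk}

\begin{rmk}
For Lagrangian cobordism in place of $K$-theory, \cite[Section 7]{SS} gives an elementary flux argument, credited there to Auroux, in which Poincar\'e--Lefschetz duality produces a half-dimensional subspace. Theorem \ref{thm:periods} is a categorical counterpart of that argument. Sheridan and Smith also mention that Seidel proposed another approach to their theorem. They do not describe it, so we cannot compare it with ours.
\end{rmk}

\subsection{Plan}

Section \ref{sec:algebra} proves two general lemmas about twisted complexes. Section \ref{sec:floer} lists the standard facts that we assume about $\cF(X)$ and $Y$, and computes the derivatives of the $A_\infty$ structure maps. Both theorems are proved in Section \ref{sec:proof}.

\section{Twisted complexes in $A_\infty$ categories}\label{sec:algebra}

Let $\cC$ be a cohomologically unital $A_\infty$ category over $\Lambda$. Our conventions are those of \cite{Seidel:book}: we write $\hom$ for morphism complexes and $\Hom$ for their cohomology, with composition $[a_2]\cdot[a_1]=(-1)^{|a_1|}[\mu^2(a_2,a_1)]$.

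\subsection{Traces}

Consider a formal sum $C_1\oplus\dots\oplus C_r$ of shifts of objects of $\cC$. Call an endomorphism \emph{strictly triangular} if its component from $C_i$ to $C_j$ vanishes whenever $j\ge i$. A twisted complex $V$ is such a sum together with a strictly triangular endomorphism $\delta$ of degree one satisfying
\begin{equation}\label{eqn:MC}
\sum_{d\ge1}\mu^d(\delta,\dots,\delta)=0.
\end{equation}
This sum is finite. The structure maps $\mu^d_{\tw}$ of $\cC^{\tw}$ are obtained from those of $\cC$ by inserting copies of $\delta$ in all possible ways. In particular, if $a$ and $b$ are strictly triangular endomorphisms of $V$, then so is $\mu^2_{\tw}(a,b)$.

By a \emph{trace} on $\cC^{\tw}$ we mean a collection of linear maps $\tau_V\colon\Hom^2(V,V)\to\Lambda$ such that
\begin{equation}\label{eqn:cyclic}
\tau_V(b\cdot a)=\tau_W(a\cdot b)\qquad\text{for all }a\in\Hom^0(V,W),\ b\in\Hom^2(W,V).
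\end{equation}
This identity shows that $\tau$ is invariant under isomorphisms. Applied to the inclusions and projections of a direct sum, it gives $\tau_{V^{\oplus n}}(c^{\oplus n})=n\,\tau_V(c)$.

\begin{lem}\label{lem:trace}
If $\tau$ is a trace and $c\in\hom^2(V,V)$ is a strictly triangular cocycle, then $\tau_V([c])=0$.
\end{lem}

\begin{proof}
We may assume that $\cC$ is strictly unital. Indeed, this can be achieved by a formal diffeomorphism \cite[Lemma 2.1]{Seidel:book}, and the induced isomorphism on twisted complexes \cite[Section 3m]{Seidel:book} is again defined by inserting copies of $\delta$, so it preserves strict triangularity.

We use induction on the number $r$ of summands, the case $r=0$ being trivial. The first $r-1$ summands form a subcomplex $V'$, with inclusion $\iota\in\hom^0(V',V)$. Since $c$ has no component mapping to $C_r$, it can be viewed as a cocycle $c'\in\hom^2(V,V')$, and $[c]=[\iota]\cdot[c']$. By \eqref{eqn:cyclic},
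\[
\tau_V([c])=\tau_{V'}([c']\cdot[\iota]).
\]
The class $[c']\cdot[\iota]$ is represented by the restriction of $c$ to $V'$, which is strictly triangular. So its trace vanishes by induction.
\end{proof}

\subsection{Objects with given $K$-class}

The next lemma is due to Thomason \cite{Thomason}. We include his short argument.

\begin{lem}[Thomason]\label{lem:thomason}
Suppose that the set of objects $\cA$ split-generates $\cC^{\perf}$. If the class of an object $E$ lies in the subgroup of $K(\cC^{\perf})$ generated by $\cA$, then $E$ is isomorphic in $H^0(\cC^{\perf})$ to a twisted complex over $\cA$.
\end{lem}

\begin{proof}
Let $\cT=H^0(\cC^{\perf})$, and let $\cB\subset\cT$ be the full triangulated subcategory of objects isomorphic to twisted complexes over $\cA$. Write $E\sim E'$ if $E\oplus B\cong E'\oplus B'$ for some $B,B'\in\cB$. Every object of $\cT$ is a summand of an object of $\cB$, so the equivalence classes form an abelian group $Q$ under direct sum. If $E\sim0$ then $E\in\cB$, because $E$ is the cone of the inclusion $B\to E\oplus B\cong B'$.

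Given an exact triangle $E_1\to E_2\to E_3\to E_1[1]$, choose $E_1'$ and $E_3'$ such that $E_1\oplus E_1'$ and $E_3\oplus E_3'$ lie in $\cB$. The object $E_2\oplus E_1'\oplus E_3'$ is an extension of these two, so it lies in $\cB$ as well. Hence $E_2\sim E_1\oplus E_3$. Taking equivalence classes therefore defines a homomorphism $K(\cT)\to Q$. It kills the classes of the members of $\cA$, so it kills $[E]$, and $E\in\cB$.
\end{proof}

\section{Derivatives of the Fukaya category}\label{sec:floer}

\subsection{Background}\label{subsec:background}

As in \cite{SS}, the category $\cF(X)$ is constructed by the method of \cite[Section 8]{Seidel:quartic}. A brane is a closed connected oriented Lagrangian $L$ with a grading, a spin structure, and a tame almost complex structure $J_L$ for which no non-constant holomorphic disc has boundary on $L$ and no non-constant holomorphic sphere meets $L$. Such data exist on every Maslov-zero torus \cite[Lemma 8.4]{Seidel:quartic}. A brane may also carry a unitary local system of finite rank and a bounding cochain. We use two standard features of the construction.

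\begin{enumerate}
\item[(F1)] For plain branes, $\hom(L_0,L_1)$ has a finite basis of Hamiltonian chords from $L_0$ to $L_1$. The coefficient of $x_0$ in $\mu^d(x_d,\dots,x_1)$ is a convergent sum $\sum_u\pm q^{E(u)}$ over rigid perturbed holomorphic polygons $u$ with sides on $L_0,\dots,L_d$, where
\[
E(u)=\int u^*\omega+h(x_0)-\sum_{j=1}^d h(x_j)
\]
and the Hamiltonian term $h(x)\in\R$ depends only on the chord $x$. Local systems weight each polygon by parallel transport along its sides. Bounding cochains are inserted as additional inputs.

\item[(F2)] For unitary local systems $\xi_0,\xi_1$ of finite rank on $L$, there is an isomorphism
\[
HF^*((L,\xi_0),(L,\xi_1))\cong H^*(L;\xi_0^\vee\otimes\xi_1).
\]
\end{enumerate}

The map in (F2) is the Piunikhin--Salamon--Schwarz isomorphism \cite{Albers}, which is available in all degrees because the choice of $J_L$ excludes disc bubbling. The local systems have no effect on the moduli spaces in its proof, and enter only as weights; compare \cite{Abouzaid,Konstantinov}. We need only the additive statement.

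The assumption \eqref{eqn:hms} is used only through the following two consequences.

\begin{enumerate}
\item[(M1)] Some finite set of branes split-generates $\cF(X)^{\perf}$.
\item[(M2)] There is a trace $\tau$ on $\cF(X)^{\tw}$ such that the pairing $(a,b)\mapsto\tau_V(a\cdot b)$ on $\Hom^1(V,V)$ is non-degenerate for every $V$.
\end{enumerate}

For (M1), recall that the derived category of a smooth projective variety is split-generated by a single object \cite[Theorem 4]{Orlov}. The mirror of that object is a summand of a twisted complex, which involves finitely many branes. Property (M2) is Serre duality on the surface $Y$, whose canonical bundle is trivial.

\subsection{Areas of polygons}

Choose a base point in $X$, and for each brane $L$ a base point in $L$ and a path joining the two. For each chord $x$ from $L$ to $L'$, join the endpoints of $x$ to the base points of $L$ and $L'$ by paths in $L$ and $L'$ respectively. These paths close $x$ up to a loop $\hat x$ in $X$. They also close up the $j$th side of any polygon $u$ to a based loop $\partial_ju$ in $L_j$.

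\begin{lem}\label{lem:rescale}
The chords can be rescaled by powers of $q$ so that the weight $q^{E(u)}$ of each polygon becomes $q^{e(u)}$, where
\[
e(u)\equiv\sum_{j=0}^d\lambda_{L_j}(\partial_ju)\pmod P.
\]
\end{lem}

\begin{proof}
The boundary of $u$ runs along its sides, along $x_1,\dots,x_d$, and backwards along $x_0$. It thus agrees with the $1$-cycle $\sum_{j\ge0}\partial_ju+\sum_{j\ge1}\hat x_j-\hat x_0$, in which the auxiliary paths cancel in pairs. By the definition of $\lambda$,
\[
\int u^*\omega\equiv\sum_{j=0}^d\lambda_{L_j}(\partial_ju)+\sum_{j=1}^d\lambda(\hat x_j)-\lambda(\hat x_0)\pmod P.
\]
Choose a real number $c(x)\equiv h(x)-\lambda(\hat x)$ for each chord, and replace the generator $x$ by $q^{c(x)}x$. The new exponent is $e(u)=E(u)+\sum_{j\ge1}c(x_j)-c(x_0)$, which satisfies the stated congruence.
\end{proof}

We use these rescaled generators from now on. When local systems are present, we fix bases of their fibres at the base points and transport them along the chosen paths. Every morphism space then has a preferred basis. The contribution of a polygon to a structure constant has the form
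\begin{equation}\label{eqn:term}
q^{e(u)}\,w(u),
\end{equation}
where $w(u)$ is an integer polynomial in the entries of the holonomy matrices, and the coefficients of the bounding cochains, of the branes on its boundary.

\begin{defn}\label{defn:G}
For a set $\cA$ of branes, $G_\cA\subset\R$ is the $\Q$-span of $P$, of all real numbers representing periods of members of $\cA$, and of all exponents of $q$ occurring in their holonomy matrices and bounding cochains.
\end{defn}

The fundamental group of a brane is countable, and an element of $\Lambda$ involves only countably many exponents. So $G_\cA$ is countable if $\cA$ is.

\subsection{Local systems}

Fix a plain brane $L$. For $\alpha\in H^1(L;\Lambda)$ and any branes $L_0,\dots,L_{d-1}$, define
\[
\mu^d_\alpha\colon\hom(L_{d-1},L)\otimes\hom(L_{d-2},L_{d-1})\otimes\dots\otimes\hom(L_0,L_1)\longrightarrow\hom(L_0,L)
\]
by the same count as $\mu^d$, but with the contribution of each polygon $u$ multiplied by $\alpha(\partial_Lu)$. Here $\partial_Lu$ is the loop in $L$ coming from the last side of $u$.

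\begin{lem}\label{lem:theta}
There is an injective linear map $\theta\colon H^1(L;\Lambda)\to\Hom^1(L,L)$ with the following property. For any twisted complex $V$ with differential $\delta$, and any cocycle $f\in\hom^0(V,L)$, the element $\sum_d\mu^d_\alpha(f,\delta,\dots,\delta)$ is a cocycle representing $\theta(\alpha)\cdot[f]$.
\end{lem}

\begin{proof}
Let $\xi_\alpha$ be the local system on $L$ with fibre $\Lambda[\epsilon]/\epsilon^2$ and holonomy $1+\epsilon\alpha(\gamma)$ around a loop $\gamma$. It is unitary in the basis $1,\,q^{-N}\epsilon$ for large $N$. Using the Floer and perturbation data already chosen for $L$, the Floer complexes with $(L,\xi_\alpha)$ form a right $\cF(X)$-module
\[
\cN=CF(-,(L,\xi_\alpha))=\hom(-,L)\otimes\Lambda[\epsilon]/\epsilon^2 .
\]
By (F1) its structure maps are $\mu^d+\epsilon\mu^d_\alpha$, so there is a short exact sequence of modules
\[
0\longrightarrow\hom(-,L)\xrightarrow{\ \epsilon\ }\cN\longrightarrow\hom(-,L)\longrightarrow0 .
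\]
These modules extend to $\cF(X)^{\tw}$ by inserting differentials. Evaluating on $V$, we obtain a connecting homomorphism
\[
\beta_V\colon\Hom^0(V,L)\to\Hom^1(V,L),\qquad
\beta_V([f])=\Big[\sum_d\mu^d_\alpha(f,\delta,\dots,\delta)\Big].
\]
It is natural in $V$, since it comes from a sequence of modules. Set $\theta(\alpha)=\beta_L(1_L)$, which is linear in $\alpha$. Naturality gives $\beta_V([f])=\beta_V(1_L\cdot[f])=\theta(\alpha)\cdot[f]$.

It remains to prove injectivity. By (F2), $\Hom^{-1}(L,L)=0$ and $\Hom^0(L,L)=\Lambda\cdot1_L$. If $\theta(\alpha)=0$, the long exact sequence therefore shows that $H^0(\cN(L))$ is two-dimensional. By (F2) again, this group is $H^0(L;\xi_\alpha)$, the space of holonomy-invariant vectors. So $\xi_\alpha$ has trivial holonomy, and $\alpha=0$.
\end{proof}

\subsection{Derivations}

Fix a set of branes $\cA$, and a $\Q$-linear map $\ell\colon\R\to\Q$ vanishing on $G_\cA$. Define
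\[
D_\ell\colon\Lambda\to\Lambda,\qquad D_\ell\Big(\sum_t c_tq^t\Big)=\sum_t\ell(t)\,c_tq^t .
\]
This is a derivation because $\ell$ is additive. It does not lower valuations, so it may be applied term by term to convergent sums. We let $D_\ell$ act on morphisms, and on the maps $\mu^d$, by differentiating their coefficients in the preferred bases. The product rule reads
\begin{equation}\label{eqn:leibniz}
D_\ell\big(\mu^d(a_d,\dots,a_1)\big)=(D_\ell\mu^d)(a_d,\dots,a_1)+\sum_{j=1}^d\mu^d(a_d,\dots,D_\ell a_j,\dots,a_1).
\end{equation}
Since $\ell$ vanishes on $P$, there is a well-defined class $\alpha_\ell=\ell\circ\lambda_L\in H^1(L;\Q)$.

\begin{lem}\label{lem:deriv}
Consider $\mu^d$ for a sequence of objects $L_0,\dots,L_d$ with $L_0,\dots,L_{d-1}\in\cA$. If $L_d\in\cA$ then $D_\ell\mu^d=0$. If $L_d=L$ then $D_\ell\mu^d=\mu^d_{\alpha_\ell}$.
\end{lem}

\begin{proof}
In both cases $D_\ell$ kills the factor $w(u)$ of \eqref{eqn:term}, by the definition of $G_\cA$. So it multiplies the contribution of $u$ by $\ell(e(u))$. By Lemma \ref{lem:rescale}, $\ell(e(u))$ is a sum over the sides of $u$. A side on a member of $\cA$ contributes zero, and a last side on $L$ contributes $\alpha_\ell(\partial_Lu)$.
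\end{proof}

\begin{lem}\label{lem:key}
Let $V$ be a twisted complex over $\cA$, with differential $\delta$. Then $D_\ell\delta\in\hom^1(V,V)$ is a strictly triangular cocycle, and
\[
\theta(\alpha_\ell)\cdot[f]=[f]\cdot[D_\ell\delta]\qquad\text{for all }[f]\in\Hom^0(V,L).
\]
\end{lem}

\begin{proof}
The element $D_\ell\delta$ is strictly triangular because $\delta$ is. Applying $D_\ell$ to \eqref{eqn:MC}, and using \eqref{eqn:leibniz} and the first case of Lemma \ref{lem:deriv}, we get $\mu^1_{\tw}(D_\ell\delta)=0$. (The signs arising from shifts are constants, so they do not affect the calculation.)

A cocycle $f\in\hom^0(V,L)$ satisfies $\sum_d\mu^d(f,\delta,\dots,\delta)=0$. Applying $D_\ell$ and using the second case of Lemma \ref{lem:deriv}, we get
\[
\sum_d\mu^d_{\alpha_\ell}(f,\delta,\dots,\delta)+\mu^1_{\tw}(D_\ell f)+\mu^2_{\tw}(f,D_\ell\delta)=0 .
\]
The first term represents $\theta(\alpha_\ell)\cdot[f]$ by Lemma \ref{lem:theta}. The second is exact, and the third represents $-[f]\cdot[D_\ell\delta]$.
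\end{proof}

\section{Proofs of Theorems \ref{thm:tori} and \ref{thm:periods}}\label{sec:proof}

\subsection{Isotropy}

\begin{proof}[Proof of Theorem \ref{thm:periods}]
By Lemma \ref{lem:thomason}, there is a twisted complex $V$ over $\cA$, with differential $\delta$, and an isomorphism $\phi\in\Hom^0(V,L^{\oplus n})$. Let $\ell,\ell'\colon\R\to\Q$ be linear maps vanishing on $G_\cA$. Applying Lemma \ref{lem:key} to each component of $\phi$ gives
\[
[D_\ell\delta]=\phi^{-1}\cdot\theta(\alpha_\ell)^{\oplus n}\cdot\phi ,
\]
and similarly for $\ell'$. With $\tau$ as in (M2), it follows that
\[
n\,\tau_L\big(\theta(\alpha_\ell)\cdot\theta(\alpha_{\ell'})\big)=\tau_V\big([D_\ell\delta]\cdot[D_{\ell'}\delta]\big).
\]
The right-hand side vanishes by Lemma \ref{lem:trace}, since $\mu^2_{\tw}(D_\ell\delta,D_{\ell'}\delta)$ is strictly triangular. Hence the classes $\theta(\alpha_\ell)$ span an isotropic subspace of $\Hom^1(L,L)$. This space has dimension $2g$ by (F2), and its pairing is non-degenerate by (M2). So the subspace has dimension at most $g$.

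Let $m$ be the rank of $\lambda_L\colon H_1(L;\Q)\to\R/G_\cA$. By duality, the classes $\alpha_\ell$ form an $m$-dimensional subspace of $H^1(L;\Q)$, and so they span an $m$-dimensional subspace of $H^1(L;\Lambda)$. Since $\theta$ is injective, $m\le g$.
\end{proof}

\subsection{Nearby tori}

\begin{proof}[Proof of Theorem \ref{thm:tori}]
Start with a finite split-generating set of branes, as in (M1). For each element of $H$ which is an integer combination of classes of branes, choose one such expression and add the branes appearing in it. The result is a countable split-generating set $\cA$, and $G=G_\cA$ is countable.

Identify $T$ with $\R^2/\Z^2$, with coordinates $t_1,t_2$. Let $p_1,p_2\in\R$ represent the periods of the two coordinate circles. Choose a Weinstein neighbourhood of $T$ inside the given open set. For small $(a_1,a_2)\in\R^2$, the graph $T'$ of $a_1\,dt_1+a_2\,dt_2$ lies in this neighbourhood. It is Lagrangian isotopic to $T$, so it has Maslov class zero, and we make it a plain brane. By Stokes' theorem, with the appropriate sign convention on $T^*T$, its periods are $p_1+a_1$ and $p_2+a_2$. Since $G$ is countable, we can choose arbitrarily small $a_1$ and then $a_2$ with
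\[
p_1+a_1\notin G,\qquad p_2+a_2\notin G+\Q\cdot(p_1+a_1).
\]
The periods of $T'$ then span a two-dimensional subspace of $\R/G$.

Suppose that $n[T']\in H$ for some $n\ge1$. This element of $H$ is an integer combination of classes of branes, so it lies in the subgroup generated by $\cA$. That contradicts Theorem \ref{thm:periods} with $g=1$.
\end{proof}

\begin{rmk}
The proof in \cite{SS} shows a little more than its statement: the class of $T'$ avoids $H$ for every rank one unitary local system $\rho$ on $T'$. The same holds here. If $L$ carries $\rho$, then Lemma \ref{lem:theta} holds with $\rho\otimes\xi_\alpha$ in place of $\xi_\alpha$, and Lemmas \ref{lem:deriv} and \ref{lem:key} hold with
\[
\alpha_\ell=\ell\circ\lambda_L+\rho^{-1}D_\ell\rho\ \in H^1(L;\Lambda).
\]
The extra term has positive valuation, because $D_\ell$ kills constant terms. So the classes $\alpha_\ell$ still span a subspace of dimension at least $m$, and both proofs go through.
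\end{rmk}

\begin{thebibliography}{FOOO10}

\bibitem[Abo12]{Abouzaid}
M.~Abouzaid, \emph{Nearby Lagrangians with vanishing Maslov class}, Invent. Math. \textbf{189} (2012), 251--313.

\bibitem[Alb08]{Albers}
P.~Albers, \emph{A Lagrangian Piunikhin--Salamon--Schwarz morphism and two comparison homomorphisms in Floer homology}, Int. Math. Res. Not. (2008), no.~4.

\bibitem[Blo10]{Bloch}
S.~Bloch, \emph{Lectures on algebraic cycles}, second edition, Cambridge University Press, 2010.

\bibitem[Fuk03]{Fukaya}
K.~Fukaya, \emph{Galois symmetry on Floer cohomology}, Turkish J. Math. \textbf{27} (2003), 11--32.

\bibitem[FOOO10]{FOOO}
K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Anchored Lagrangian submanifolds and their Floer theory}, Contemp. Math. \textbf{527} (2010), 15--54.

\bibitem[GG02]{GG}
M.~Green and P.~Griffiths, \emph{Abel's differential equations}, Houston J. Math. \textbf{28} (2002), no.~2.

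\bibitem[Kar20]{Kartal}
Y.~B.~Kartal, \emph{Iterations of symplectomorphisms and $p$-adic analytic actions on the Fukaya category}, arXiv:2008.08566.

\bibitem[Kon17]{Konstantinov}
M.~Konstantinov, \emph{Higher rank local systems in Lagrangian Floer theory}, arXiv:1701.03624.

\bibitem[Muk84]{Mukai}
S.~Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. \textbf{77} (1984), 101--116.

\bibitem[Mum69]{Mumford}
D.~Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. \textbf{9} (1969), 195--204.

\bibitem[Orl09]{Orlov}
D.~Orlov, \emph{Remarks on generators and dimensions of triangulated categories}, Mosc. Math. J. \textbf{9} (2009), no.~1.

\bibitem[Sei08]{Seidel:book}
P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem[Sei14]{Seidel:flux}
P.~Seidel, \emph{Abstract analogues of flux as symplectic invariants}, M\'em. Soc. Math. Fr. \textbf{137} (2014).

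\bibitem[Sei15]{Seidel:quartic}
P.~Seidel, \emph{Homological mirror symmetry for the quartic surface}, Mem. Amer. Math. Soc. \textbf{236} (2015), no.~1116.

\bibitem[SS20a]{SS}
N.~Sheridan and I.~Smith, \emph{Rational equivalence and Lagrangian tori on K3 surfaces}, Comment. Math. Helv. \textbf{95} (2020), 301--337. Section numbers refer to arXiv:1809.03892.

\bibitem[SS20b]{SS:K3}
N.~Sheridan and I.~Smith, \emph{Symplectic topology of K3 surfaces via mirror symmetry}, J. Amer. Math. Soc. \textbf{33} (2020), 875--915.

\bibitem[Tho97]{Thomason}
R.~W.~Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. \textbf{105} (1997), 1--27.

\end{thebibliography}

\end{document}
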